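\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cohom}[3]{\mathrm{h}_{#1}(#2,#3)}

\title{Frobenius Pairs of Functors for Arbitrary Corings\\
and Left--Right Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Sweedler's corings \cite{Sw} are coalgebras over a ring of scalars
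which need not be commutative. Modules over a ring, comodules over a
coalgebra, graded modules and entwined modules are all comodules over
suitable corings \cite{Br,BW}, so a theorem on corings applies to each
of these theories.

Morita \cite{Mo} proved that a ring extension is Frobenius exactly when
its induction functor $F$ has a two-sided adjoint $G$. One now calls
$(F,G)$ a \emph{Frobenius pair} and $F$ a \emph{Frobenius functor}. The
counterpart for coalgebras over fields is in \cite{CGN}.
Zarouali-Darkaoui \cite[Theorem 4.1]{Z} unified the two results as
follows (see also the joint paper \cite{GZ} with G\'omez-Torrecillas).
Take a homomorphism from an $A$-coring $\fC$ to a $B$-coring $\fD$, and
suppose that ${}_A\fC$ and ${}_B\fD$ are flat. Then the induction
functor $-\otimes_AB:\cM^\fC\to\cM^\fD$ is Frobenius if and only if
$\fC\otimes_AB$ is a quasi-finite injector and
$\cohom{\fD}{\fC\otimes_AB}{\fD}\simeq B\otimes_A\fC$. For two corings
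over the same ring, and under a purity hypothesis, Iovanov
\cite[Theorem 1.5]{Io} found a criterion in terms of two bicolinear
maps. The extension to quasi-Frobenius functors in \cite{CNV} again
assumes flatness.

A homomorphism is \emph{right Frobenius} if its induction functor on
right comodules is Frobenius, and \emph{left Frobenius} if this holds
on left comodules. The side is irrelevant for ring extensions, and also
for the counit $\fC\to A$, that is, for Frobenius corings (see
\cite[27.8]{BW} and the recent paper \cite{BCKK}). Further sufficient
conditions, such as the von Neumann regularity of both base rings, are
given in \cite[Proposition 4.6]{Z}. We know of no earlier example in
which the two notions differ.

In this paper we characterize Frobenius pairs (Theorem \ref{pairs}) and
Frobenius induction functors (Theorem \ref{main}) for \emph{arbitrary}
corings over arbitrary base rings. We obtain both a criterion by the
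cohom functor and a criterion by bicolinear maps. It follows that
\cite[Theorem 4.1]{Z} stays true without the flatness of ${}_B\fD$.
Without the flatness of ${}_A\fC$ both of its implications fail, and
the injector condition has to be replaced. We then use the second
criterion to show that right Frobenius does not imply left Frobenius,
even for finite-dimensional corings which are projective on both sides
over one base algebra. For corings flat on both sides we identify the
exact obstruction.

Section \ref{notations} fixes the notation. Section \ref{general}
treats adjoint and Frobenius pairs. It follows the method of
\cite{Go,Z}, but forms cotensor products inside the categories of
comodules; such kernels are used to describe right adjoints in
\cite{BH}. Section \ref{induction} contains the main theorem. In
Section \ref{symmetry} we compare the two sides for corings flat on
both sides. We prove in particular that, if $A$ has finite weak global
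dimension or $A_A$ has finite injective dimension, then a right
Frobenius homomorphism is left Frobenius if and only if
$(B\otimes_A\fC)_A$ is flat (Theorem \ref{homdim}).

In Section \ref{finite} the algebra $A$ is finite-dimensional and the
corings are again flat on both sides. Right Frobenius implies left
Frobenius for all homomorphisms out of $A$-corings if and only if $A$
is semisimple (Theorem \ref{semisimple}). For $B=A$, each periodic
acyclic complex of finitely generated projective modules which is not
totally acyclic gives a counterexample (Theorem \ref{samebase}). Hence
the hypothesis on the injective dimension is optimal for Nakayama
algebras.

\section{Basic notations}\label{notations}

We fix a commutative ring $k$, two $k$-algebras $A$ and $B$, an
$A$-coring $\fC$ and a $B$-coring $\fD$. Comultiplications and counits
are written $\Delta$ and $\epsilon$. Bimodules are $k$-central and
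functors are $k$-linear. We write $\cM_A$, $\cM^\fC$ and
${}^\fC\cM^\fD$ for the categories of right modules, right comodules
and bicomodules, and $\rho_M$, $\lambda_M$ for right and left
coactions. A map in $\cM_A$ is \emph{pure} if $-\otimes_AY$ preserves
its kernel for every left $A$-module $Y$.

The forgetful functor $\cM^\fC\to\cM_A$ creates inductive limits and
has the right adjoint $-\otimes_A\fC$. If ${}_A\fC$ is flat, then
$\cM^\fC$ is abelian and the forgetful functor is exact
\cite[\S18]{BW}. For every coring the category $\cM^\fC$ is locally
presentable \cite{Po}, so it has kernels. Kernels, monomorphisms and
injective objects are always meant in the categorical sense. Note that
a monomorphism in $\cM^\fC$ need not be an injective map.

A sequence $M'\xrightarrow{i}M\xrightarrow{w}M''$ in $\cM^\fC$ with
$wi=0$ is \emph{$A$-split} if there are $A$-linear maps $r,s$ with
$ri=1$ and $ir+sw=1$. Then $i$ is a kernel of $w$ in $\cM^\fC$. Indeed,
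a colinear map $f$ with $wf=0$ equals $i(rf)$, and $rf$ is colinear
because $i\otimes_A\fC$ is injective.

For $M\in\cM^\fC$ and $X\in{}^\fC\cM^\fD$ put
$\omega_{M,X}=\rho_M\otimes_AX-M\otimes_A\lambda_X$. We denote its
kernel \emph{in $\cM^\fD$} by
\[
\iota_M:M\boxdot_\fC X\longrightarrow M\otimes_AX .
\]
If ${}_B\fD$ is flat, this is the usual cotensor product
$M\square_\fC X$. The \emph{canonical sequence}
\begin{equation}\label{can}
M\xrightarrow{\ \rho_M\ }M\otimes_A\fC
\xrightarrow{\ \omega_{M,\fC}\ }M\otimes_A\fC\otimes_A\fC
\end{equation}
is $A$-split, with $r=M\otimes_A\epsilon$ and
$s=-M\otimes_A\fC\otimes_A\epsilon$. Let
$p:M\otimes_A\fC\to\overline M$ be the cokernel of $\rho_M$. There are
colinear maps $j$ and $u$ such that
\begin{equation}\label{factor}
\omega_{M,\fC}=jp,\qquad \rho_{\overline M}=uj .
\end{equation}
The first equation defines $j$. Since $psj=1$, we may take
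$u=(ps\otimes_A\fC)\rho_{M\otimes_A\fC\otimes_A\fC}$.

In the examples we use Beck's theorem \cite[VI.7]{ML} in the following
form. Let $U$ be a functor between module categories with a right
adjoint $U'$. Suppose that $U$ reflects isomorphisms and preserves the
equalizer of every pair whose image has a split equalizer. Then $U$
induces an equivalence onto the category of coalgebras over the comonad
$UU'$. These two hypotheses hold if $U$ is exact and faithful, and also
if $U$ has a left inverse up to isomorphism.

\section{Frobenius functors between categories of comodules}
\label{general}

Let $F:\cM^\fC\to\cM^\fD$ be a functor and $X=F(\fC)$. The left action
of $A$ on $\fC$ induces one on $X$. As in \cite{Go}, there are colinear
maps, natural in $V\in\cM_A$,
\[
\Upsilon_V:V\otimes_AX\to F(V\otimes_A\fC),\qquad
v\otimes x\mapsto F(v\otimes-)(x).
\]
We call $F$ \emph{compatible} if they are all isomorphisms. Free
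presentations of $V$ show that this holds if and only if
$F(-\otimes_A\fC)$ preserves inductive limits.

Let $F$ be compatible, and use $\Upsilon$ as an identification. Then
$F(f\otimes_A\fC)=f\otimes_AX$ for each $A$-linear map $f$. Put
$\lambda_X=F(\Delta)$. Applying $F$ to the equality
$(V\otimes_A\Delta)(v\otimes-)=((v\otimes-)\otimes_A\fC)\Delta$ gives
$F(V\otimes_A\Delta)=V\otimes_A\lambda_X$. The coring axioms now show
that $X\in{}^\fC\cM^\fD$, and we have
$F(\omega_{M,\fC})=\omega_{M,X}$. Hence $F(\rho_M)$ induces a natural
map $F(M)\to M\boxdot_\fC X$. We call $F$ a \emph{cotensor functor} if
it is compatible and this map is always an isomorphism. The latter
means that $F$ preserves the kernels \eqref{can}. In particular, a
functor with both a left and a right adjoint is a cotensor functor.

Conversely, let $X\in{}^\fC\cM^\fD$. The maps $V\otimes_A\lambda_X$ and
$\omega_{V\otimes_A\fC,X}$ form a $B$-split sequence: apply $\epsilon$
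to the first factor $\fC$. Thus
$(V\otimes_A\fC)\boxdot_\fC X=V\otimes_AX$, and under this
identification $\rho_M\boxdot_\fC X=\iota_M$. So $-\boxdot_\fC X$ is a
cotensor functor whose associated bicomodule is $X$.

The next two lemmas are versions of \cite[Lemma 2.6]{Z} and
\cite[Proposition 4.2]{Go} without flatness or purity hypotheses.

\begin{lemma}\label{nat}
Let $F,F':\cM^\fC\to\cM^\fD$ be compatible functors. For each natural
transformation $t:F\to F'$ the map $t_\fC$ is bicolinear, and
\begin{equation}\label{natformula}
t_{V\otimes_A\fC}=V\otimes_At_\fC,\qquad
F'(\rho_M)\,t_M=(M\otimes_At_\fC)\,F(\rho_M).
\end{equation}
If $F'$ is a cotensor functor, then $t\mapsto t_\fC$ is a bijection
onto the set of bicolinear maps $F(\fC)\to F'(\fC)$.
\end{lemma}

\begin{proof}
Naturality for the maps $v\otimes-$ shows that $t_\fC$ is left
$A$-linear and gives the first formula. Naturality for $\rho_M$ then
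gives the second, which for $M=\fC$ says that $t_\fC$ is left colinear.
Let $F'$ be a cotensor functor. Then $F'(\rho_M)$ is a monomorphism, so
$t_\fC$ determines $t$. A bicolinear map $f$ is the component at $\fC$
of the composite
$F\to-\boxdot_\fC F(\fC)\to-\boxdot_\fC F'(\fC)\simeq F'$, whose middle
arrow is $-\boxdot_\fC f$.
\end{proof}

A bicomodule $X\in{}^\fC\cM^\fD$ is \emph{quasi-finite} if
$-\otimes_AX:\cM_A\to\cM^\fD$ has a left adjoint, the \emph{cohom
functor} $\cohom{\fD}{X}{-}$. It is an \emph{injector} if $-\otimes_AX$
preserves injective objects. Let
$A^+=\Hom_{\mathbb Z}(A,\mathbb Q/\mathbb Z)$, an injective cogenerator
of $\cM_A$. By adjunction, a quasi-finite $X$ is an injector if and
only if its cohom functor takes monomorphisms to injective maps.

\begin{lemma}\label{lift}
A bicomodule $X\in{}^\fC\cM^\fD$ is quasi-finite if and only if
$-\boxdot_\fC X$ has a left adjoint. This adjoint lifts
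$\cohom{\fD}{X}{-}$ to $\cM^\fC$, and we denote it in the same way.
\end{lemma}

\begin{proof}
A left adjoint of $-\boxdot_\fC X$, followed by the forgetful functor,
is left adjoint to $(-\otimes_A\fC)\boxdot_\fC X=-\otimes_AX$.
Conversely, let $h$ be left adjoint to $-\otimes_AX$, with unit $\eta$.
For $N\in\cM^\fD$ define $\rho_{hN}:hN\to hN\otimes_A\fC$ by
\[
(\rho_{hN}\otimes_AX)\,\eta_N=(hN\otimes_A\lambda_X)\,\eta_N .
\]
By the universal property of $\eta_N$, the comodule axioms for
$\lambda_X$ imply those for $\rho_{hN}$. For $M\in\cM^\fC$ and an
$A$-linear map $f:hN\to M$ we have
\[
\omega_{M,X}(f\otimes_AX)\eta_N=
\big((\rho_Mf-(f\otimes_A\fC)\rho_{hN})\otimes_AX\big)\eta_N .
\]
So $f$ is colinear if and only if $(f\otimes_AX)\eta_N$ factors through
$\iota_M$. This gives
$\Hom_\fC(hN,M)\simeq\Hom_\fD(N,M\boxdot_\fC X)$.
\end{proof}

The following condition will take the place of the injector property.

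\begin{definition}
A quasi-finite bicomodule $X\in{}^\fC\cM^\fD$ is \emph{normal} if, for
every $N\in\cM^\fD$, the map $\cohom{\fD}{X}{\rho_N}$ is the kernel of
some morphism in $\cM^\fC$.
\end{definition}

\begin{lemma}\label{normal}
Let $X\in{}^\fC\cM^\fD$ be quasi-finite and $h=\cohom{\fD}{X}{-}$.
\begin{enumerate}[(1)]
\item $X$ is normal if and only if $h:\cM^\fD\to\cM^\fC$ is a cotensor
functor.
\item If $\fD$ is coseparable, then $X$ is normal.
\item If ${}_A\fC$ is flat, then $X$ is normal if and only if the
coaction of $A^+\otimes_AX$ has a $\fD$-colinear retraction. This holds
when $X$ is an injector.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ``if'' part is clear. Let $X$ be normal. As a left adjoint, $h$
is compatible and preserves cokernels. Write $\omega_{N,\fD}=jp$ and
$\rho_{\overline N}=uj$ as in \eqref{factor}. Being a kernel,
$h(\rho_N)$ is the kernel of its cokernel $h(p)$. The map $h(j)$ is a
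monomorphism, because $h(u)h(j)=h(\rho_{\overline N})$ is one. Hence
$h(\rho_N)$ is the kernel of $h(\omega_{N,\fD})$.

(2) Over a coseparable coring each $\rho_N$ has a colinear retraction
\cite[26.1]{BW}. So $h(\rho_N)$ is a split monomorphism, and hence a
kernel.

(3) Here $h(\rho_N)$ is a kernel if and only if it is injective, that
is, if and only if $\Hom_A(h(\rho_N),A^+)$ is surjective. By adjunction
this means that each colinear map $f:N\to N_0:=A^+\otimes_AX$ extends
along $\rho_N$. For $f=1_{N_0}$ such an extension is a colinear
retraction $\pi$ of $\rho_{N_0}$. Conversely, given $\pi$, the map
$\pi(f\otimes_B\fD)$ extends $f$. Finally, $\pi$ exists if $N_0$ is
injective.
\end{proof}

\begin{proposition}\label{adjoint}
Let $X\in{}^\fC\cM^\fD$ and $\Lambda\in{}^\fD\cM^\fC$. Then
$-\boxdot_\fD\Lambda$ is left adjoint to $-\boxdot_\fC X$ if and only
if $X$ is quasi-finite and normal and
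$\cohom{\fD}{X}{\fD}\simeq\Lambda$ as bicomodules.
\end{proposition}

\begin{proof}
By Lemma \ref{lift}, the first condition says that $X$ is quasi-finite
and $\cohom{\fD}{X}{-}\simeq-\boxdot_\fD\Lambda$. By Lemma \ref{nat},
such an isomorphism exists if and only if $\cohom{\fD}{X}{-}$ is a
cotensor functor whose bicomodule is isomorphic to $\Lambda$. Now use
Lemma \ref{normal}(1).
\end{proof}

We deduce the extension of \cite[Theorem 2.10]{Z} to all corings.

\begin{theorem}\label{pairs}
For arbitrary corings and functors $F:\cM^\fC\to\cM^\fD$ and
$G:\cM^\fD\to\cM^\fC$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(F,G)$ is a Frobenius pair.
\item $F\simeq-\boxdot_\fC X$ and $G\simeq-\boxdot_\fD\Lambda$ for
quasi-finite normal bicomodules $X\in{}^\fC\cM^\fD$ and
$\Lambda\in{}^\fD\cM^\fC$ such that $\cohom{\fD}{X}{\fD}\simeq\Lambda$
and $\cohom{\fC}{\Lambda}{\fC}\simeq X$ as bicomodules.
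\end{enumerate}
\end{theorem}

\begin{proof}
Both members of a Frobenius pair have adjoints on both sides, so they
are cotensor functors. Apply Proposition \ref{adjoint} to each of the
two adjunctions.
\end{proof}

\section{Applications to induction functors}\label{induction}

A \emph{homomorphism of corings} $(\varphi,\rho):\fC\to\fD$ consists of
an algebra map $\rho:A\to B$ and an $A$-bimodule map
$\varphi:\fC\to\fD$ with $\epsilon\varphi=\rho\epsilon$ and
$\Delta\varphi(c)=\sum\varphi(c_{(1)})\otimes_B\varphi(c_{(2)})$
\cite{Go}. Its \emph{induction functor}
$F=-\otimes_AB:\cM^\fC\to\cM^\fD$ is given by the coaction
$m\otimes b\mapsto\sum m_{(0)}\otimes1\otimes\varphi(m_{(1)})b$. Left
comodules are induced in the same way. From now on we put
\[
X=\fC\otimes_AB,\qquad \Lambda=B\otimes_A\fC,\qquad
G=-\boxdot_\fD\Lambda,\qquad E=G(X),
\]
and we write $\iota:E\to X\otimes_B\Lambda$ for $\iota_X$.

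\begin{lemma}\label{ind}
$F\simeq-\boxdot_\fC X$, and $G$ is right adjoint to $F$.
\end{lemma}

\begin{proof}
The functor $F$ preserves inductive limits and takes \eqref{can} to a
$B$-split sequence. So it is a cotensor functor, with $F(\fC)=X$.

Let $M\in\cM^\fC$ and $N\in\cM^\fD$. The $A$-linear maps $f:M\to N$
correspond to the colinear maps
$g=(f\otimes_A\fC)\rho_M:M\to N\otimes_A\fC=N\otimes_B\Lambda$. The
colinear map $\omega_{N,\Lambda}g:M\to N\otimes_B\fD\otimes_A\fC$
vanishes if and only if its composite with
$N\otimes_B\fD\otimes_A\epsilon$ does, that is, if and only if
$\rho_Nf(m)=\sum f(m_{(0)})\otimes\varphi(m_{(1)})$ for all $m$. This
says that the $B$-linear extension $M\otimes_AB\to N$ of $f$ is
colinear.
\end{proof}

Consider the two conditions
\begin{enumerate}
\item[(P1)] $V\otimes_A\iota$ is a kernel of
$V\otimes_A\omega_{X,\Lambda}$ in $\cM^\fC$, for every $V\in\cM_A$;
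\item[(P2)] $\iota_N\otimes_AB$ is a kernel of
$\omega_{N,\Lambda}\otimes_AB$ in $\cM^\fD$, for every $N\in\cM^\fD$.
\end{enumerate}
Condition (P1) says that $V\otimes_AE\to G(V\otimes_AX)$ is always an
isomorphism. It therefore means that $GF$ is compatible, and it makes
$E=GF(\fC)$ a $\fC$-bicomodule. The functor $FG$ is always compatible,
with $FG(\fD)=B\otimes_A\fC\otimes_AB$, and (P2) means that it is a
cotensor functor.

Assume (P1) and (P2), and let $\alpha:\fD\to B\otimes_A\fC\otimes_AB$
be $\fD$-bicolinear. There are unique right colinear maps
$\alpha_X:X\to E\otimes_AB$ and $\alpha_\Lambda:\Lambda\to B\otimes_AE$
with
\begin{equation}\label{alphas}
(\iota\otimes_AB)\,\alpha_X=(X\otimes_B\alpha)\,\rho_X,\qquad
(B\otimes_A\iota)\,\alpha_\Lambda=
(\alpha\otimes_B\Lambda)\,\lambda_\Lambda .
\end{equation}
They are unique because $\iota\otimes_AB$ and $B\otimes_A\iota$ are
monomorphisms. For their existence, let $\eta:1\to FG$ be the natural
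transformation with $\eta_\fD=\alpha$ given by Lemma \ref{nat}. By
\eqref{natformula} we may take $\alpha_X=\eta_X$. For $\alpha_\Lambda$
take $G(\alpha):\Lambda\to G(B\otimes_AX)=B\otimes_AE$.

\begin{definition}
Assume (P1) and (P2). A \emph{Frobenius system} consists of a
$\fD$-bicolinear map $\alpha:\fD\to B\otimes_A\fC\otimes_AB$ and a
$\fC$-bicolinear map $\beta:E\to\fC$ such that
\begin{equation}\label{system}
(\beta\otimes_AB)\,\alpha_X=1_X,\qquad
(B\otimes_A\beta)\,\alpha_\Lambda=1_\Lambda .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
For any homomorphism of corings $(\varphi,\rho):\fC\to\fD$ the
following are equivalent.
\begin{enumerate}[(a)]
\item $-\otimes_AB:\cM^\fC\to\cM^\fD$ is a Frobenius functor.
\item $\fC\otimes_AB$ is quasi-finite and normal, and
$\cohom{\fD}{\fC\otimes_AB}{\fD}\simeq B\otimes_A\fC$ as bicomodules.
\item Conditions \textup{(P1)} and \textup{(P2)} hold, and there is a
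Frobenius system.
\end{enumerate}
If $\fD$ is coseparable, then ``normal'' may be omitted from (b). If
${}_A\fC$ is flat, then it may be replaced by ``injector'', or by the
condition that the coaction of the single comodule
$A^+\otimes_A\fC\otimes_AB$ has a colinear retraction.
\end{theorem}

\begin{proof}
By Lemma \ref{ind}, (a) holds if and only if $G$ is left adjoint to
$F$. So $(a)\Leftrightarrow(b)$ is Proposition \ref{adjoint}.

$(a)\Leftrightarrow(c)$ If (a) holds, then $GF$ preserves inductive
limits and $F$ preserves kernels. We may therefore assume (P1) and
(P2). Identity functors are cotensor functors. By Lemma \ref{nat}, the
pairs of natural transformations $\eta:1\to FG$, $\xi:GF\to1$
correspond bijectively to the pairs of bicolinear maps
$\alpha=\eta_\fD$, $\beta=\xi_\fC$. They are the unit and counit of an
adjunction if and only if
\[
F\xi\circ\eta F=1_F\qquad\text{and}\qquad \xi G\circ G\eta=1_G .
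\]
As $F$ and $G$ are cotensor functors, Lemma \ref{nat} allows us to test
these equalities at $\fC$ and at $\fD$, respectively. Since
$\xi_\Lambda=B\otimes_A\beta$ by \eqref{natformula}, they become the
equations \eqref{system}.

Suppose that ${}_A\fC$ is flat and that (a) holds. Then
$\cohom{\fD}{X}{-}\simeq G$ is a right adjoint, so it preserves
monomorphisms. Monomorphisms in $\cM^\fC$ are now injective, so $X$ is
an injector. The remaining assertions follow from Lemma \ref{normal}.
\end{proof}

\begin{remark}\label{special}
For $\fC=A$ and $\fD=B$, conditions (P1) and (P2) always hold and
$E=B$. If $\alpha(1)=\sum x_i\otimes y_i$, then \eqref{system} is the
classical condition $\sum\beta(bx_i)y_i=b=\sum x_i\beta(y_ib)$. For
$\rho=1_A$ and left flat corings, (P2) always holds, (P1) says that
$\omega_{X,\Lambda}$ is pure as a map of left $A$-modules, and
\eqref{system} reads
\[
\beta\Big(\sum c_{(1)}\otimes\alpha\varphi(c_{(2)})\Big)=c=
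\beta\Big(\sum\alpha\varphi(c_{(1)})\otimes c_{(2)}\Big).
\]
This is Iovanov's criterion \cite[Theorem 1.5]{Io}, which was our model
for (c).
\end{remark}

We now show that, if ${}_A\fC$ is not flat, then replacing ``normal''
by ``injector'' destroys both $(a)\Rightarrow(b)$ and
$(b)\Rightarrow(a)$. Let $k$ be a field and $H$ a finite-dimensional
algebra. Embed $H$ in $B=\End_k(H)$ by left multiplications, so that
$B\simeq H\otimes_k\Hom_k(H,k)$ as an $H$-bimodule. Sweedler's coring
$\fD=B\otimes_HB$ is projective on both sides over the simple algebra
$B$. Since ${}_HB$ is free, Beck's theorem gives an equivalence
\begin{equation}\label{descent}
-\otimes_HB:\cM_H\longrightarrow\cM^\fD ,
\end{equation}
under which $B_H$ corresponds to $\fD$. In both examples we identify
these two categories, we put $A=H\times k$, and we let $\rho$ be the
composite $A\to H\to B$.

\begin{example}
Let $H=k[t]/(t^2)$, mapped diagonally to $A$. Take $\fC=A\otimes_HA$
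and $\varphi=\rho\otimes_H\rho$. The algebra map $H\to A$ has a left
inverse, so $-\otimes_HA:\cM_H\to\cM^\fC$ is an equivalence by Beck's
theorem. Its inverse is $F$, which is therefore Frobenius. The cohom
functor of $X$ is $V\mapsto V\otimes_HA=V\oplus V/Vt$. It takes the
inclusion $tH\subset H$ to a map which is not injective. So $X$ is not
an injector. Moreover, $G$ differs from the usual cotensor product
$-\square_\fD\Lambda$, which is left exact because $B$ is semisimple.
\end{example}

\begin{example}
Let $H$ be the algebra of upper triangular $2\times2$ matrices and $Y$
its non-projective simple left module. Then $\Hom_H(Y,H)=0$, and
$k$-duality gives $B\otimes_HY=0$. Regard $Y$ as an $A$-bimodule on
which the factor $H$ acts on the left and the factor $k$ on the right.
Let $\fC=A\oplus Y$, with $1\in A$ grouplike and with
$\Delta(y)=1\otimes y+y\otimes1$, $\epsilon(y)=0$ for $y\in Y$. Put
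$\varphi(c)=\rho\epsilon(c)\otimes1$.

A right $\fC$-comodule is a triple $(V,V_0,\delta)$, where $V\in\cM_H$,
$V_0$ is a vector space and $\delta:V_0\to V\otimes_HY$ is linear. The
functor $F$ sends this triple to $V$. Its left and right adjoints are
\[
h(V)=(V,0,0),\qquad G(V)=(V,V\otimes_HY,1).
\]
So $X$ is a quasi-finite injector. The inclusion $h\to G$ is bijective
at $V=B$, and hence $\cohom{\fD}{X}{\fD}\simeq\Lambda$ as bicomodules
by Lemma \ref{nat}. But $h(H)\not\simeq G(H)$, so $F$ is not Frobenius.
\end{example}

\section{Left and right Frobenius homomorphisms}\label{symmetry}

From now on a coring is called \emph{flat} if it is flat on both sides
over its base ring. For flat corings all our cotensor products are the
usual ones. We keep the notation of Section \ref{induction}.

\begin{theorem}\label{obstruction}
A right Frobenius homomorphism of flat corings is left Frobenius if and
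only if $\Lambda_A$ is flat and $\omega_{X,\Lambda}$ is pure in
$\cM_A$.
\end{theorem}

\begin{proof}
We use the left-handed version of Theorem \ref{main}, which concerns
the functors $F'=B\otimes_A-\simeq\Lambda\square_\fC-$ and
$G'=X\square_\fD-$. Its condition (P1) is the purity of
$\omega_{X,\Lambda}$ in $\cM_A$. If $F'$ is Frobenius, this condition
holds. Moreover $F'$ is then exact, and so is
$F'(\fC\otimes_A-)=\Lambda\otimes_A-$.

Conversely, assume the two conditions. Since $\Lambda_A$ and $\fC_A$
are flat, $\Lambda\square_\fC-$ is left exact. This gives the
left-handed (P2). Both $GF(\fC)$ and $G'F'(\fC)$ are the subset
$E=X\square_\fD\Lambda$ of $X\otimes_B\Lambda$. Lemma \ref{nat},
applied to $\iota_{F(-)}:GF\to F(-)\otimes_B\Lambda$, shows that
$\iota$ is bicolinear on $GF(\fC)$. By symmetry it is bicolinear on
$G'F'(\fC)$. As $\fC$ is flat, these two bicomodule structures on $E$
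agree. The maps $\iota\otimes_AB$ and $B\otimes_A\iota$ are injective,
so \eqref{alphas} determines $\alpha_X$ and $\alpha_\Lambda$ as maps of
sets. Changing sides interchanges the two equations in \eqref{alphas},
and also those in \eqref{system}. Thus a Frobenius system for $F$ is
one for $F'$, and $F'$ is Frobenius.
\end{proof}

The purity condition can often be deduced from a hypothesis on the ring
$A$ alone. Recall that an acyclic complex $P^\bullet$ of finitely
generated projective right $A$-modules is \emph{totally acyclic} if
$\Hom_A(P^\bullet,A)$ is acyclic too.

\begin{theorem}\label{homdim}
Let $(\varphi,\rho):\fC\to\fD$ be a right Frobenius homomorphism of
flat corings. Assume one of the following.
\begin{enumerate}[(a)]
\item $A$ has finite weak global dimension.
\item $A_A$ has finite injective dimension.
\item $k$ is a field, $A$, $B$, $\fC$, $\fD$ are finite-dimensional,
and every acyclic complex of finitely generated projective right
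$A$-modules is totally acyclic.
\end{enumerate}
Then $(\varphi,\rho)$ is left Frobenius if and only if
$(B\otimes_A\fC)_A$ is flat.
\end{theorem}

\begin{proof}
Let $\Lambda_A$ be flat. By Theorem \ref{obstruction} it suffices to
show that $\omega_{X,\Lambda}$ is pure in $\cM_A$. Put $X^0=X$ and
define $X^{n+1}$ by the exact sequence
\begin{equation}\label{cosyz}
0\to X^n\xrightarrow{\ \rho_{X^n}\ }X^n\otimes_B\fD\to X^{n+1}\to0,
\end{equation}
which splits as a sequence of $A$-$B$-bimodules. The module $X_B$ is
flat because $\fC_A$ is, and ${}_AX$ is flat because
$F(-\otimes_A\fC)$ is exact. By induction all $X^n$ are flat on both
sides. Hence each $X^n\otimes_B\Lambda$ is a flat right $A$-module.

Since $G$ is exact, $Z^n(V)=G(V\otimes_AX^n)$ is an exact functor of
$V\in\cM_A$, and \eqref{cosyz} gives natural exact sequences
\begin{equation}\label{Z}
0\to Z^n(V)\to V\otimes_AX^n\otimes_B\Lambda\to Z^{n+1}(V)\to0 .
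\end{equation}
Write $Z^n=Z^n(A)$ and fix a left $A$-module $Y$.

It is enough to prove that $\Tor_1^A(Z^n,Y)=0$ for all $n$. Indeed,
\eqref{factor} gives $\omega_{X,\Lambda}=G(j)G(p)$ and
$G(\rho_{X^1})=G(u)G(j)$. By the vanishing for $n=2$, the map
$G(\rho_{X^1})\otimes_AY$ is injective, and then so is
$G(j)\otimes_AY$. By the vanishing for $n=1$, the map $\iota\otimes_AY$
is the kernel of $G(p)\otimes_AY$. So it is the kernel of
$\omega_{X,\Lambda}\otimes_AY$.

Denote by $\delta$ the connecting maps
\[
\Tor^A_{i+1}(Z^{n+1}(V),Y)\longrightarrow\Tor^A_i(Z^n(V),Y)
\qquad(i,n\geq0)
\]
of \eqref{Z}. For $V=A$ and $i\geq1$ they are bijective, as the middle
term is flat. This settles case (a).

For the other cases we make an observation. Suppose that the coaction
of a $\fD$-comodule $N$ has a colinear retraction. Then its cokernel
$\overline N$ is a direct summand of $N\otimes_B\fD$, whose coaction
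has the colinear retraction $N\otimes_B\epsilon\otimes_B\fD$. So the
coaction of $\overline N$ has one as well. By induction we obtain:
\begin{itemize}
\item[$(*)$] if the coaction of $V\otimes_AX$ has a colinear
retraction, then \eqref{Z} splits for all $n$.
\end{itemize}

(b) We claim that $\delta^{m+1}=0$ whenever $V$ has injective dimension
at most $m$. If $V$ is injective, then so is $V\otimes_AX$, by Theorem
\ref{main}, and $(*)$ gives $\delta=0$. For $m>0$ choose an exact
sequence $0\to V\to I\to V'\to0$, with $I$ injective and $V'$ of
injective dimension at most $m-1$. It gives exact sequences
\[
\Tor^A_{i+1}(Z^n(V'),Y)\xrightarrow{\ \partial\ }\Tor^A_i(Z^n(V),Y)
\longrightarrow\Tor^A_i(Z^n(I),Y).
\]
The second map commutes with $\delta$, and
$\delta\partial=-\partial\delta$ \cite[III.4.1]{CE}. As $\delta$
vanishes for $I$, each element $\delta x$ of the middle group has the
form $\partial y$. Then $\delta^{m+1}x=\pm\partial\delta^my=0$ by
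induction, which proves the claim. For $V=A$ we find that a bijection
onto $\Tor_1^A(Z^n,Y)$ is zero. So this group vanishes.

(c) The modules $X^n\otimes_B\Lambda$ are finitely generated and
projective over $A$. Splice the sequences \eqref{Z} for $V=A$ with a
resolution of $Z^0$ by such modules. The resulting complex is acyclic,
hence totally acyclic, and so $\Ext^1_A(Z^1,A)=0$. Since $G$ is left
adjoint to $F$, we have
\[
\Hom_\fD(-,X)\simeq\Hom_\fC(G(-),\fC)\simeq\Hom_A(G(-),A).
\]
It follows that $1_X$ extends along $\rho_X$. By $(*)$, all $Z^n$ are
projective.
\end{proof}

The next corollary should be compared with \cite[Proposition 4.6]{Z}.
There, (a) is obtained when $B$ is von Neumann regular as well, and (b)
when ${}_AB$ and $B_A$ are flat.

\begin{corollary}\label{agree}
A homomorphism of flat corings is right Frobenius if and only if it is
left Frobenius, in each of the following cases.
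\begin{enumerate}[(a)]
\item $A$ is von Neumann regular.
\item $A$ and $B$ are quasi-Frobenius rings.
\item ${}_AB$ and $B_A$ are flat (for instance $\rho=1_A$), and $A$ has
finite weak global dimension or finite injective dimension on both
sides.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypotheses are symmetric. By Theorem \ref{homdim} it suffices to
show that $\Lambda_A$ is flat when $F$ is Frobenius. This is clear in
cases (a) and (c). In case (b), $\fD$ is injective in $\cM^\fD$ because
$B_B$ is injective. As $F$ is exact, $\Lambda=G(\fD)$ is injective in
$\cM^\fC$. Embed $B_A$ in an injective $A$-module $I$, which is then
projective. The subcomodule $\Lambda$ of $I\otimes_A\fC$ is a direct
summand, and so it is flat.
\end{proof}

\section{Applications to finite-dimensional algebras}\label{finite}

In this section $k$ is a field and $A$ is a finite-dimensional algebra.
We show that both obstructions in Theorem \ref{obstruction} occur. All
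algebras, bimodules and corings used in the constructions are
finite-dimensional, so that for them flat means projective.

\subsection{Two lemmas}

Let $S$ be an algebra and $P$ an $S$-$A$-bimodule. Call the functor
$U\simeq-\otimes_SP:\cM_S\to\cM_A$ \emph{admissible} if it is exact and
faithful and $P_A$ is projective. Its right adjoint is
$U'=-\otimes_AP^*$, where $P^*=\Hom_A(P,A)$. The comonad $UU'$ is given
by the $A$-coring
\[
\fC_U=UU'(A)=P^*\otimes_SP,
\]
the comatrix coring of \cite{EG}. This coring is left flat, since $UU'$
is exact. By Beck's theorem $U$ induces an equivalence
$\cM_S\simeq\cM^{\fC_U}$, under which $U'(A)$ corresponds to $\fC_U$.
The following is an instance of the standard correspondence between
liftings of functors and morphisms of comonads.

\begin{lemma}\label{recognize}
Let $U_1:\cM_T\to\cM_A$ and $U_2:\cM_S\to\cM_B$ be admissible, and let
$\rho:A\to B$ be an algebra map. If a functor $\Phi:\cM_T\to\cM_S$
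satisfies $U_2\Phi\simeq U_1(-)\otimes_AB$, then it corresponds to the
induction functor of a homomorphism
$(\varphi,\rho):\fC_{U_1}\to\fC_{U_2}$.
\end{lemma}

\begin{proof}
Write $\fC$ and $\fD$ for the two corings. The functor $\Phi$ provides
$\fD$-coactions $\sigma_M:M\otimes_AB\to M\otimes_A\fD$, natural in
$M\in\cM^\fC$. Put
$\varphi(c)=(\epsilon\otimes_A\fD)\sigma_\fC(c\otimes1)$. Naturality
for the maps $v\otimes-$ and $\rho_M$ shows that $\varphi$ is
$A$-bilinear and that
$\sigma_M(m\otimes b)=\sum m_{(0)}\otimes\varphi(m_{(1)})b$. Applying
$\epsilon$ to the first factor in the comodule axioms for $\sigma_\fC$
gives the axioms of a homomorphism.
\end{proof}

The algebra $R$ in the next proof, and the algebra $T$ in the proof of
Theorem \ref{samebase}, are modelled on the zigzag algebras of
\cite{HK}.

\begin{lemma}\label{glue}
Let $H$ be a self-injective algebra, $\Gamma$ an algebra, and $Q$ an
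$H$-$\Gamma$-bimodule which is projective on each side. There are an
algebra $R$, a Frobenius pair $J:\cM_H\to\cM_R$, $K:\cM_R\to\cM_H$, and
an admissible functor $U:\cM_R\to\cM_\Gamma$ such that
\begin{enumerate}[(1)]
\item $UJ(V)$ is the direct sum of $V\otimes_HQ$ and a free module, for
each $V\in\cM_H$;
\item $UU'(\Gamma)$ is a projective right $\Gamma$-module;
\item $Q^*=\Hom_\Gamma(Q,\Gamma)$ is a direct summand of the right
$H$-module $KU'(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q'$ be the $\Gamma$-$H$-bimodule $\Hom_H(Q,H)$, and let $Hz$ be a
copy of the bimodule $H$. Define a graded algebra $R$ by
\[
R_0=H\times\Gamma,\qquad R_1=Q\oplus Q',\qquad R_2=Hz,
\]
with products $qq'=q'(q)z$ and $Q'Q=QQ=Q'Q'=0$. It is associative
because $R_1\otimes_{R_0}R_1\to R_2$ is a map of $R_0$-bimodules and
$R_3=0$. Let $e$ and $f$ be the units of $H$ and $\Gamma$. Then
\[
eR=H\oplus Q\oplus Hz,\qquad Re=H\oplus Q'\oplus Hz,\qquad
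eRf=Q,\qquad fRf=\Gamma .
\]
Let $\tau:eRe\to H$ be the coefficient of $z$. The map
$y\mapsto\tau(-\cdot y)$ is an isomorphism of $R$-$H$-bimodules
$Re\simeq\Hom_H(eR,H)$, since it identifies $H$, $Q'$, $Hz$ with the
duals of $Hz$, $Q$, $H$. The functor $J=-\otimes_HeR$ has the right
adjoint $K:M\mapsto Me$. As ${}_HeR$ is finitely generated and
projective, $J$ also has the left adjoint
$-\otimes_R\Hom_H(eR,H)\simeq K$.

Put $U(M)=Mf\oplus(Me\otimes_k\Gamma)$. This functor is exact and
faithful, and it is admissible because $Rf=\Gamma\oplus Q$. Property
(1) follows from $J(V)f=V\otimes_HQ$. Taking the right adjoints of the
two summands of $U$, we find
\[
U'(\Gamma)=M_0\oplus J(I),\qquad M_0=\Hom_\Gamma(Rf,\Gamma),\qquad
I=\Hom_k(H,\Gamma).
\]
The right $H$-module $I$ is injective, hence projective, so $UJ(I)$ is
projective by (1). Finally $M_0f\simeq\Gamma$ and $M_0e\simeq Q^*$.
This proves (2) and (3).
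\end{proof}

\subsection{When is a right Frobenius homomorphism left Frobenius?}

We first let the base ring of the target vary.

\begin{theorem}\label{semisimple}
For a finite-dimensional algebra $A$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every right Frobenius homomorphism from a flat $A$-coring to a
flat coring is left Frobenius.
\item $A$ is semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$ follows from Corollary \ref{agree}(a). Suppose that
$A$ is not semisimple. By Theorem \ref{obstruction} it suffices to find
a right Frobenius homomorphism from the trivial coring $A$ to a flat
coring such that $\Lambda_A$ is not flat.

If $A$ is not self-injective, take $B=\End_k(A)$, $\fD=B\otimes_AB$ and
$\varphi(a)=a\otimes1$. The induction functor is the equivalence
\eqref{descent} for $H=A$. The module $\Lambda=B_A$ is a direct sum of
copies of $\Hom_k(A,k)$, and so it is not projective.

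Let $A$ be self-injective, and choose a non-projective simple right
$A$-module $L$. Let $\Gamma=A\oplus(A\otimes_kL)$ be the algebra in
which the bimodule $A\otimes_kL$ is an ideal of square zero. Apply
Lemma \ref{glue} to $H=A$ and $Q=\Gamma$. By (1), $P=UJ(A)$ is a
nonzero free $\Gamma$-module of finite rank. Put $B=\End_\Gamma(P)$,
and let $\rho:A\to B$ be the left action on $P$. The functor
$U_2=\Hom_\Gamma(P,U(-)):\cM_R\to\cM_B$ is admissible, being the
composite of $U$ and an equivalence. Since $U_2J$ preserves inductive
limits and $U_2J(A)=B$, we have $U_2J\simeq-\otimes_AB$. By Lemma
\ref{recognize}, with $U_1$ the identity, the Frobenius functor $J$ is
the induction functor of a homomorphism $A\to\fD=\fC_{U_2}$.

Now $U_2'(B)=U'(P)$ is a direct sum of copies of $U'(\Gamma)$. By (2),
$\fD_B$ is projective. By (3), $\Lambda=G(\fD)\simeq KU'(P)$ has the
direct summand $Q^*\simeq\Gamma_A$, and hence the direct summand $L$.
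\end{proof}

In the rest of the paper, a \emph{homomorphism of $A$-corings} is one
with $\rho=1_A$. This is the setting of \cite{Io}. Here $\Lambda=\fC$,
so for flat corings only the purity condition can fail.

\begin{theorem}\label{samebase}
Suppose that the finite-dimensional algebra $A$ has a periodic acyclic
complex of finitely generated projective right modules which is not
totally acyclic. Then there is a homomorphism of finite-dimensional
$A$-corings, both projective on both sides, which is right Frobenius
and not left Frobenius.
\end{theorem}

\begin{proof}
Let $Q$ be the direct sum of the terms of the complex over one period.
It is a left module over the self-injective algebra $H=k[t]/(t^2)$,
with $t$ acting as the differential. A finite-dimensional $H$-module is
a direct sum of copies of $H$ and $k$, and it is free exactly when
$\ker t=\operatorname{im}t$. So ${}_HQ$ is free, whereas $k$ is a
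direct summand of $Q^*_H$. The $A$-module $k\otimes_HQ=Q/tQ$ is not
projective, for otherwise the complex would be contractible. Therefore
\begin{equation}\label{bad}
Q^*\otimes_HQ\ \text{ is not a projective right $A$-module.}
\end{equation}

Take $R$, $J$, $K$, $U$ from Lemma \ref{glue}, with $\Gamma=A$, and put
$S=R\times H$. The endofunctor
\[
\Psi(M,V)=(JV,KM)
\]
of $\cM_S=\cM_R\times\cM_H$ is adjoint to itself. So
$\Psi\simeq-\otimes_S\Sigma\simeq\Hom_S(\Sigma,-)$ for the
finite-dimensional $S$-bimodule $\Sigma=\Psi(S)$. In particular
$\Sigma_S$ is projective, and there is an isomorphism of bimodules
$\gamma:\Sigma\to\Hom_S(\Sigma_S,S_S)$. Define a graded algebra
\[
T=S\oplus\Sigma\oplus Sz,\qquad xy=\gamma(x)(y)\,z\quad(x,y\in\Sigma),
\]
with the three summands in degrees $0,1,2$. The module $T_S$ is
projective. If $\tau:T\to S$ is the coefficient of $z$, then
$x\mapsto\tau(x\cdot-)$ is an isomorphism of $S$-$T$-bimodules
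$T\simeq\Hom_S(T_S,S_S)$. So $S\subset T$ is a Frobenius extension. The
restriction functor $\Phi:\cM_T\to\cM_S$ has the two-sided adjoint
$\Phi'=-\otimes_ST$, and
\[
\Phi\Phi'\simeq1\oplus\Psi\oplus1 .
\]

The functor $U_2:\cM_S\to\cM_A$, $(M,V)\mapsto UM\oplus(V\otimes_kA)$,
is admissible. So is $U_1=U_2\Phi$, because $T_S$ is projective. Put
$\fC=\fC_{U_1}$ and $\fD=\fC_{U_2}$. By Lemma \ref{recognize}, $\Phi$
is the induction functor of a homomorphism of $A$-corings $\fC\to\fD$,
which is thus right Frobenius. Both corings are left flat.

Let $N=U_2'(A)=(U'(A),I)$, where $I=\Hom_k(H,A)$ is a projective
$H$-module. The comodule $\fC$ corresponds to the $T$-module $\Phi'N$,
and $E=GF(\fC)$ corresponds to $\Phi'\Phi\Phi'N$. So, as right
$A$-modules,
\[
\fD=U_2N,\qquad \fC=U_2\Phi\Phi'N,\qquad E\simeq U_2(\Phi\Phi')^2N .
\]
Up to free summands, the modules $U_2N$, $U_2\Psi N$ and $U_2\Psi^2N$
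are $UU'(A)$, $UJ(I)$ and $UJKU'(A)$. By Lemma \ref{glue} the first two
are projective, and the third has the direct summand $Q^*\otimes_HQ$.
Hence $\fC_A$ and $\fD_A$ are projective, while $E_A$ is not, by
\eqref{bad}. If $\omega_{X,\Lambda}$ were pure in $\cM_A$, then $E$
would be a pure submodule of the flat module $\fC\otimes_A\fC$, and
thus flat. By Theorem \ref{obstruction}, the homomorphism is not left
Frobenius.
\end{proof}

\begin{example}
Let $A=\left(\begin{smallmatrix}k[t]/(t^2)&0\\k&k\end{smallmatrix}\right)$,
an algebra of dimension $4$, and let $e=\operatorname{diag}(1,0)$. The
complex $\cdots\to eA\xrightarrow{t}eA\xrightarrow{t}eA\to\cdots$ is
acyclic. Its dual is not, since $Ae$ has odd dimension. So Theorem
\ref{samebase} applies to $A$, over every field. The opposite corings
then admit maps $\alpha$, $\beta$ satisfying the equations of Remark
\ref{special}, although their homomorphism is not right Frobenius. Thus
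the purity condition in \cite[Theorem 1.5]{Io} cannot be omitted.
\end{example}

\begin{corollary}\label{nakayama}
Let $A$ be a finite-dimensional algebra whose simple right modules have
finite or eventually periodic minimal projective resolutions, for
instance a Nakayama algebra. The following are equivalent.
\begin{enumerate}[(a)]
\item Every right Frobenius homomorphism of flat $A$-corings is left
Frobenius.
\item $A_A$ has finite injective dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
$(b)\Rightarrow(a)$ is Theorem \ref{homdim}(b). If (b) fails, then some
simple module $L$ has $\Ext_A^i(L,A)\neq0$ for infinitely many $i$. The
periodic part of its resolution extends to a periodic acyclic complex
which is not totally acyclic. So (a) fails by Theorem \ref{samebase}. A
Nakayama algebra satisfies the hypothesis because it has finitely many
indecomposable modules, and the syzygy of each is indecomposable or
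zero.
\end{proof}

\begin{remark}
We do not know whether Corollary \ref{nakayama} holds for every
finite-dimensional algebra. For finite-dimensional corings over such an
algebra $A$, Theorems \ref{homdim}(c) and \ref{samebase} give the
following bounds. Statement (a) holds if every acyclic complex of
finitely generated projective right $A$-modules is totally acyclic, and
only if every periodic one is.
\end{remark}

\end{document}
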